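# The unicity of the Gray tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ∞-category of (∞,2)-categories carries exactly three biclosed monoidal structures: the cartesian product, the Gray product and its reverse. Each is unique up to a contractible space of choices. The same holds for bicategories. On (∞,∞)-categories, the Gray product is, up to duality, the only biclosed structure in which the k-th power of the arrow has dimension k for all k.

## 1. Introduction

Faul, Manuell and Siqueira [FMS] ask what data assemble two families of one-variable functors into a two-variable functor. Their answer is a distributive law: 2-cells σ compatible with composition and units (their axioms D1–D4) and natural in 2-cells (D5–D6). For pseudofunctors, invertible laws describe maps out of the cartesian product. Dropping invertibility gives Gray's product [Gr] or its reverse, according to the direction of σ.

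Are other answers possible? A notion of bifunctor that is representable, associative, unital and can be curried in either variable is a biclosed monoidal structure. So the problem is to classify these structures.

### Previous results

- Foltz, Lair and Kelly [FLK] proved that the ordinary category Cat has exactly two biclosed structures.
- Bourke and Gurski [BG, §3] list five on the ordinary category 2-Cat. They leave open whether the list is complete, and explain why the method of [FLK] cannot decide this. Taylor [T] recently constructed further examples.
- Campion and Maehara [CM] for n = 2, and Campion [C2] for all n, characterise the Gray product of (∞,n)-categories as the unique biclosed structure *extending the strict Gray product of cubes*. Campion asks for a characterisation with fewer combinatorial prerequisites.
- Loubaton and Ruit [LR] assemble comparisons between eight constructions of the Gray bifunctor in dimension 2, and show that it has no nontrivial endomorphisms.

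These uniqueness results take Gray's formulas as input. We derive the formulas instead.

### New results

Let Catₙ be the ∞-category of (∞,n)-categories, for 0 ≤ n ≤ ω. For n = ω we use inductive equivalences. For 1 ≤ m ≤ ∞, let 𝒮ₘ be the (m−1)-truncated spaces, and put

𝒱ₘ = Cat(𝒮ₘ), 𝒦ₘ = Cat(𝒱ₘ).

Here Cat(ℰ) denotes Rezk-complete ℰ-enriched categories. Thus 𝒦₁ is the homotopy theory of bicategories, and 𝒦_∞ = Cat₂.

Let Mon(𝒦) be the space of biclosed monoidal structures on 𝒦. A path in it is a strong monoidal structure on the identity functor. Write ⊠ for the Gray product.

**Theorem A.** For 1 ≤ m ≤ ∞, the space Mon(𝒦ₘ) is discrete with exactly three points: ×, ⊠ and the reverse of ⊠.

In particular, the derived tensor product of *any* monoidal model category presenting bicategories or (∞,2)-categories is one of these three, with all its coherences. The proof shows that the single square [1]⊗[1] determines which.

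For J ⊂ {2,3,…}, let ⊠^J be the conjugate of ⊠ by the automorphism of Cat_ω that reverses the cells with dimension in J. The *dimension* of an object is the least k for which it is an (∞,k)-category.

**Theorem B.** Consider the subspace of Mon(Cat_ω) on which [1]^{⊗k} has dimension k for every k. It is discrete, and its points are exactly the pairwise distinct structures ⊠^J.

Write τₖ for the reflection onto Catₖ.

**Theorem C.** For k < n ≤ ω, every biclosed structure on Catₙ descends along τₖ. In particular, for n ≥ 2 it induces one of the three structures of Theorem A on Cat₂.

Homotopy invariance is essential. Section 9 shows that the ordinary category 2-Cat has a proper class of biclosed structures. We do not claim a full classification for n ≥ 3.

The central object of the proof is the category X of 1-cells along the diagonal of [1]⊗[1]. Invariance forces the naturality axioms to hold after linearisation (Lemma 6). Associativity then supplies contractions of X, which force it to be a point or an arrow (Proposition 8).

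## 2. Conventions and quoted facts

Until Section 9, categories are ∞-categories. We write 1 for the terminal object and ∂ = {0,1}. The suspension ΣK has objects 0 and 1, with K as its only nontrivial hom. The functor Σ: ℰ → Cat(ℰ)_{∂/} is fully faithful and preserves colimits. The globes are Cⱼ = Σʲ1, with boundaries ∂Cⱼ = Σʲ∅.

A *cocategory* is a cosimplicial object E^• whose Segal maps E¹ ⊔_{E⁰} ⋯ ⊔_{E⁰} E¹ → Eʳ are equivalences.

Let 𝒲 = Cat(ℰ) be any of 𝒱ₘ, 𝒦ₘ or Catₙ with n ≥ 1. We use the following standard facts; see [GH, R] for the underlying models.

**(F1)** The two fibre functors 𝒲_{/[1]} → 𝒲, E ↦ E₀ and E ↦ E₁, preserve colimits. Their right adjoints adjoin a cone point.

**(F2)** Enriched categories with a fixed space of objects are given by Segal diagrams (x₀,…,xᵣ) ↦ ∏ E(xᵢ₋₁,xᵢ). If the pointwise colimit of a weakly contractible diagram of these is again Segal, it presents the colimit in 𝒲.

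**(F3)** Joyal's category Θ, cut off at the appropriate dimension, is dense in 𝒲. Each of its objects is the colimit of its globes. So globes generate under colimits and detect equivalences.

We also use the existence of the Gray product.

**(G)** There is a biclosed product ⊠ on Cat₂ [M, CM] and on Cat_ω [C2] that agrees with the strict Gray product on the cubes [1]^{⊠k}. It descends from Cat₂ to each 𝒦ₘ [C2]. Objects of Θ are retracts of cubes, so cubes are dense [CM, C1].

Consequently, Gray products of objects of Θ are the strict ones. They are gaunt, so mapping spaces between them are sets. In dimension 2 their hom-categories are posets. In dimension ω they are strong Steiner complexes. Maps between these are the positive augmented chain maps, and ⊠ is the tensor product of based chain complexes [S].

## 3. Preliminary lemmas

The first two lemmas adapt arguments of [FLK], as presented in [BG, §2].

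**Lemma 1.** The unit I of a biclosed structure on 𝒲 is terminal.

*Proof.* A natural endomorphism of the identity functor is the identity on each globe, by induction on dimension. By (F3) it is an equivalence.

The unit is nonempty, since ∅⊗A = ∅. Choose a constant map c: I → 1 → I. Then c⊗− is a natural endomorphism of the identity, so c is an equivalence. Thus I is a retract of 1. ∎

We therefore have natural projections A⊗B → A×B.

**Lemma 2.**

(a) Let E^• be a cocategory in 𝒲 with a cosimplicial map to [•] or [•]^op. Then the two vertex maps E⁰ → E¹ are equivalences onto the two fibres.

(b) Let F: 𝒲′ → 𝒲 preserve colimits, and suppose F(A) maps naturally to the poset reflection of A. Then F({k}) → F(ΣK)ₖ is an equivalence for k = 0,1.

*Proof.* We treat the vertex 0; the other is symmetric.

(a) The vertex map e: E⁰ → (E¹)₀ has a retraction r, given by the degeneracy. By (F1), the edge 01 induces an equivalence u: (E¹)₀ → (E²)₀. Let v be induced by the edge 02. Let s be induced by the map [2] → [1] that collapses 01. Then sv ≃ id and su ≃ er. Hence id ≃ eru⁻¹v, so e also has a section.

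(b) For K = 1, apply (a) to F([•]). By (F1), the claim follows for the first vertex of [1]∨ΣK. Now ΣK is a retract of [1]∨ΣK: include it by whiskering, and retract by collapsing [1]. Both maps preserve the first vertex. So the map in question is a retract of an equivalence. ∎

Let N(K) = (ΣK∨[1]) ⊔_∂ ([1]∨ΣK), glued at the outer vertices. This is a hollow square whose hom from 00 to 11 is K⊔K. We call the hom from 00 to 11 the *long hom*.

**Lemma 3.** Let E → [1]×[1] restrict to ΣK over the two horizontal edges and to [1] over the two vertical edges. Let T be its long hom. Then

E ≃ N(K) ⊔_{Σ(K⊔K)} ΣT.

Collapsing the two vertical edges gives a retraction E → ΣT.

*Proof.* The map N(K) → E is an equivalence on objects and on every hom except the long one. Add two isolated objects to each suspension. The displayed square is then a pointwise pushout of Segal diagrams, so (F2) applies. Collapsing the vertical edges turns N(K) into Σ(K⊔K), and hence turns E into ΣT. ∎

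**Lemma 4.** Let G: Cat₁ → 𝒟 be a colimit-preserving functor to a presentable category. For every group object D of 𝒟, the map Map(G(1),D) → Map(G([1]),D) is an equivalence.

*Proof.* The right adjoint of G sends D to a group object in Cat₁. It suffices to show that every such object is a groupoid.

Let ι be its group inversion and let f: x → y be an arrow. Then f·ιf is invertible. It factors both as (f·ιy)∘(x·ιf) and as (y·ιf)∘(f·ιx). Translations are equivalences, so f has a section and a retraction. ∎

Call Y ∈ 𝒮ₘ *acyclic* if it is nonempty and its reduced cohomology vanishes in degrees below m, for all constant coefficients.

**Lemma 5.** An acyclic Y ∈ 𝒮ₘ is contractible in each of these cases:

(a) Y is an H-space;

(b) Y = Y¹ for a cocategory Y^• in 𝒮ₘ with Y⁰ contractible.

*Proof.* For m = 1, Y is a connected set. Let m ≥ 2. The group P = π₁Y is perfect, and by the Hurewicz theorem it suffices to show that P is trivial. In case (a), P is abelian.

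In case (b) we use the classical argument for co-H-spaces. Cocomposition gives a map P → P∗P. The two degeneracies give maps P∗P → P, each of which kills one factor and is an isomorphism on the image of P. So P embeds in P∗P and meets every conjugate of either factor trivially. By Kurosh's subgroup theorem, P is free. A free perfect group is trivial. ∎

## 4. Cylinders on categories

In this section 𝒱 = 𝒱ₘ.

Let 𝒜 be the full subcategory of the derived category of ℤ on complexes with homology in degrees 0 ≤ k < m. It is presentable and additive, and its mapping spaces lie in 𝒮ₘ. Write ℤ[−] for the left adjoint of its underlying-space functor Ω^∞.

**Lemma 6 (linearisation).** Let F: 𝒱 → 𝒱 preserve colimits, and let π: F → id be natural. Put Z = F(1) and θ = (π,F(!)): F(K) → K×Z.

(a) The map Map(K×Z,𝒜) → Map(F(K),𝒜) is an equivalence.

(b) By Lemma 2, both fibres of F([1]) → [1] are Z. Let M(x,y) be the mapping space from x in the first fibre to y in the second. If Z(x,y) is contractible, then M(x,y) is acyclic.

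*Proof.* (a) It suffices to replace 𝒜 by an arbitrary small full additive subcategory C. Let R be the right adjoint of F, and let R′ = Fun(Z,−). The mate j: R′ → R of θ is an equivalence on maximal subgroupoids, because θ is an equivalence at K = 1. We show that j_C is fully faithful.

First we show that j_C preserves finite products. Both R′ and R preserve finite products of categories. Both receive a natural transformation from the identity, compatibly with j, starting from the constant-diagram functor. The maps

Fun(A,B) × RA → R Fun(A,B) × RA ≃ R(Fun(A,B)×A) → RB

therefore make R a 2-functor. The same holds for R′, and j is 2-natural. Now 2-functors preserve the adjunctions that define finite products in C. Hence R′C and RC have finite products, and j_C preserves them.

Every Ψ ∈ R′C is a group object, since C is additive. In any category with finite products, if Ψ is a group object, then Map(Φ,Ψ) is a retract of Aut(Φ×Ψ). The inclusion and retraction are

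φ ↦ ((x,y) ↦ (x, φx+y)), α ↦ pr₂∘α∘(id,0).

These maps commute with j_C. Since j_C is an equivalence on automorphism spaces, it is an equivalence on mapping spaces. This proves (a).

(b) Take K = [1] in (a), and fix the restrictions Φ,Ψ: Z → 𝒜 to the two fibres. We obtain

Nat(Z(−,−), 𝒜(Φ−,Ψ−)) ≃ Nat(M, 𝒜(Φ−,Ψ−)).

For E ∈ 𝒜, choose Φ(a) = ℤ[Z(x,a)] and Ψ(b) = E^{Z(b,y)}. By Yoneda, the equivalence becomes

Map(Z(x,y), Ω^∞E) ≃ Map(M(x,y), Ω^∞E).

Let E range over Eilenberg–Mac Lane objects. ∎

**Lemma 7.** Let F: 𝒱 → 𝒱 preserve colimits, and let F(K) → K×[1] be natural. Suppose this map is an equivalence for K = 1, and is an equivalence over each object of [1] for all K. Then it is an equivalence.

*Proof.* It suffices to treat K = [1]. By hypothesis and Lemma 2(b), the map F([1]) → [1]×[1] is an equivalence over all four edges. Its long hom Y is acyclic by Lemma 6(b).

Collapse the two end copies of [r] in F([r]). The objects F([r]) ⊔_{[r]⊔[r]} ∂ form a cocategory under ∂. Its term in degree 0 is Σ1, and its term in degree 1 is ΣY by Lemma 3. So it is the suspension of a cocategory in 𝒮ₘ. By Lemma 5(b), Y is contractible. ∎

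A *cylinder* on 𝒲 is a cocategory F^• of colimit-preserving endofunctors with F⁰ = id. Write F = F¹, with ends i₀,i₁: id → F and projection π: F → id. Its *interval* is X = F(1), with end objects p₀ and p₁.

The cylinder *has connections* if for k = 0,1 there is a map hₖ: F(X) → X such that

- hₖ∘i₁₋ₖ ≃ id_X;
- hₖ∘iₖ and hₖ∘F(pₖ) are constant at pₖ.

We say X *is an arrow* if X ≃ [1] with p₀ and p₁ as its two objects, in either order.

**Proposition 8.** Let F^• be a cylinder on 𝒱 with connections and with connected interval X. Then X is a point or an arrow, and θ: F(K) → K×X is an equivalence.

*Proof.* **Step 1: objects.** Cocomposition sends an object x of X to an object of X∨X. That object lies, up to equivalence, in one of the two summands. Apply the degeneracy that collapses this summand. We find that x is equivalent to p₀ or p₁. Since X is connected, there is an arrow s: p_a → p_b with {a,b} = {0,1}.

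**Step 2: acyclicity.** We use the following observation and its dual.

(∗) Let ν be a natural transformation from Φ: X → C to a constant functor, with ν_y invertible. Then X(x,y) → C(Φx,Φy) is homotopic to a constant map.

Indeed, naturality identifies that map with f ↦ ν_y⁻¹ν_x.

Let Φ: X → 𝒜 be any functor. By Lemma 6(a), Φh_b ≃ Hθ for some H: X×X → 𝒜. The connection identities say that H(−,p_a) ≃ Φ, and that H(−,p_b) and H(p_b,−) are constant. So (∗) applies to H(−,s), with y = p_b.

Take Φ = ℤ[X(x,−)] and evaluate at id_x. It follows that the unit W → Ω^∞ℤ[W] is homotopic to a constant, where W = X(x,p_b). This space is nonempty, so it is acyclic. Dually, h_a shows that every X(p_a,x) is acyclic.

By Lemma 5(a), the endomorphism spaces of p_a and p_b are contractible. If there is an arrow p_b → p_a, then X ≃ 1. Otherwise X = ΣS, where S = X(p_a,p_b).

**Step 3: the case X ≃ 1.** By Lemma 2(b), F([1]) = ΣY for some Y. This Y is acyclic by Lemma 6(b). The cocategory F^•([1]) lies under F^•(∂) = ∂. It is therefore the suspension of a cocategory Y^• with Y⁰ = 1 and Y¹ = Y. Lemma 5(b) gives Y ≃ 1. Thus θ is an equivalence at [1], and hence everywhere.

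**Step 4: the case X = ΣS.** The poset reflection of F^•(1) is [•] or [•]^op. By Lemma 2(a), iₖ identifies K with the fibre of F(K) → X over pₖ. Put

F_s(K) = F(K) ×_X [1],

the pullback along s: [1] → X.

This functor preserves colimits. In every composable pair of arrows of X, one arrow is invertible. So every functor to X is exponentiable in Cat₁, by the Conduché criterion [AF]. For finite m, the pullback also commutes with truncation of mapping spaces, because S is (m−1)-truncated.

Lemma 7 now gives F_s(K) ≃ K×[1]. Consider the composite

X×[1] ≃ F_s(X) → F(X) → X,

whose last map is h_b. It is a transformation from id_X to a constant functor, and it is invertible at p_b. By (∗), the identity of S is homotopic to a constant. So S ≃ 1. Hence X is an arrow and F = F_s. ∎

## 5. The cylinders of a monoidal structure

Let ⊗ be a biclosed structure on 𝒦, where 𝒦 is 𝒦ₘ or Cat_ω. In the first case we only use j ≤ 1 below.

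For an object E under ∂Cⱼ and any A ∈ 𝒦, define

E ⊙ⱼ A = (E⊗A) ⊔_{∂Cⱼ⊗A} ∂Cⱼ.

As a functor to 𝒦_{∂Cⱼ/}, this preserves colimits in each variable. Associativity and the pasting of pushouts give natural equivalences

E ⊙ⱼ 1 ≃ E, (E ⊙ⱼ A) ⊙ⱼ B ≃ E ⊙ⱼ (A⊗B). (1)

Say that *level j is defined* if ΣʲK ⊙ⱼ [1] lies in the image of Σʲ for all K. The formula

ΣʲFⱼʳ(K) = ΣʲK ⊙ⱼ [r]

then defines a cylinder. Call its interval Xⱼ. Level 0 is always defined, with F₀ = −⊗[1] and X₀ = [1]. When Xⱼ is an arrow, let εⱼ ∈ {+,−} record whether it points from p₀ to p₁.

**Lemma 9.** Suppose level j is defined.

(a) The cylinder Fⱼ has connections, and Xⱼ is connected.

(b) If Xⱼ is an arrow, then level j+1 is defined, and

Fⱼ(ΣK) ≃ N(K) ⊔_{Σ(K⊔K)} ΣFⱼ₊₁(K). (2)

The object ΣFⱼ₊₁(K) is a retract of Fⱼ(ΣK). Moreover, Fⱼ(ΣK) with its ends and projection is determined by εⱼ and by Fⱼ₊₁(K) with its ends and projection.

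*Proof.* (a) By (1), ΣʲFⱼ(Xⱼ) ≃ Cⱼ ⊙ⱼ ([1]⊗[1]). Under this equivalence, iₖ comes from the edge [1]⊗{k}, and Fⱼ(pₖ) comes from the edge {k}⊗[1]. Let h₀ and h₁ be induced by

[1]⊗[1] → [1]×[1] → [1],

where the second map is min or max respectively. Restricting to edges gives the connection identities.

For connectedness we may assume j ≥ 1. Apply Lemma 4 to A ↦ Cⱼ ⊙ⱼ A and the group object K(ℤ,j), with its trivial map from ∂Cⱼ. The j-fold hom of K(ℤ,j) is the set ℤ. So ℤ → Map(Xⱼ,ℤ) is bijective.

(b) Consider Fⱼ(ΣK) → ΣK×Xⱼ → [1]×Xⱼ. By Lemma 2(a), its horizontal edges are the two ends ΣK. By Lemma 2(b), its vertical edges are the two copies of Xⱼ that make up Fⱼ(∂). So Lemma 3 applies, with long hom T, say. Then

Σʲ⁺¹K ⊙ⱼ₊₁ [1] ≃ Σʲ( Fⱼ(ΣK) ⊔_{Fⱼ(∂)} ∂ ) ≃ Σʲ⁺¹T.

Hence level j+1 is defined and T = Fⱼ₊₁(K). Lemma 3 gives (2) and the retraction.

The attaching map K⊔K → T is given by the two ends of Fⱼ₊₁(K). The sign εⱼ says which horizontal edge is which end. The projection is the retraction followed by Σπ. This proves the last assertion. ∎

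## 6. Recognising a monoidal structure

A *standard pair* (∗,𝒢) is one of the following:

- the Gray product on 𝒦, or its reverse when 𝒦 = 𝒦ₘ, with 𝒢 the full subcategory of cubes;
- the cartesian product on 𝒦ₘ, with 𝒢 the full subcategory of finite products of objects of Θ.

In each case 𝒢 is an ordinary category that is dense in 𝒦 and closed under ∗.

**Lemma 10.** Let (∗,𝒢) be a standard pair.

(a) For f: A → B in Θ, the only map A∗[1] → B∗[1] compatible with f on the ends and projections is f∗[1].

(b) For B,B′ ∈ 𝒢, a natural transformation t: −∗B → −∗B′ is determined by its component g at 1.

*Proof.* In (b) the transformations form a set, which can be computed on Θ by density.

*Dimension 2.* The targets are locally posetal, so it suffices to determine the maps on objects and on the generating 1-cells (u,b) and (a,v).

In (a), the ends determine the objects and the cells (u,k). There is only one 1-cell from (fa,0) to (fa,1), which determines the remaining generators.

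In (b), naturality for maps 1 → A determines the objects and the cells (a,v). Naturality for maps [1] → A determines the cells (u,b), since [1]∗B′ has only one 1-cell from (0,b′) to (1,b′).

*Dimension ω.* We compute with based chain complexes, writing d for the differential.

For (a), let e be the edge of [1], and let x be a basis element of A. The image of x⊗e has the form φ(x)⊗e + y₀⊗0 + y₁⊗1, with y₀ and y₁ nonnegative. Compatibility with the projections gives y₀+y₁ = 0, so both vanish. Comparing the coefficients of the vertex 1 in the chain-map equation gives φ = f.

For (b), we show by induction that t = id⊗g at Cⱼ. Let j ≥ 1, let x be the top cell, and let b be a basis element of B. Write

t(x⊗b) = x⊗φ(b) + w,

where w is nonnegative and involves only boundary cells of Cⱼ. The degeneracy Cⱼ → Cⱼ₋₁ kills x and sends every boundary cell to a basis element. So naturality gives w = 0. The chain-map equation and the inductive hypothesis now give dx⊗φ(b) = dx⊗g(b). Thus φ = g. By (F3), this determines t on Θ. ∎

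**Lemma 11.** Let (∗,𝒢) be a standard pair, and let ⊗ be biclosed. The space of paths from ⊗ to ∗ in Mon(𝒦) is contractible in each of these cases:

(a) for every B ∈ 𝒢, the functors −⊗B and −∗B are equivalent;

(b) ∗ is a Gray product, and for every globe there is an equivalence Cⱼ⊗[1] ≃ Cⱼ∗[1] compatible with the ends and projections.

*Proof.* (a) The hypothesis implies that 𝒢 is closed under ⊗.

We first reduce to 𝒢, following [CM, C2]. For either product, the inclusion of 𝒢 extends to a monoidal functor Psh(𝒢) → 𝒦 for Day convolution [HA, §4.8.1]. This functor is a localisation, by density. The universal properties of Day convolution and of monoidal localisation [HA, §4.1.7] then identify monoidal structures on id_𝒦 with monoidal structures on id_𝒢.

Let ℛ ⊂ End(𝒦) be the full subcategory on the functors −∗B for B ∈ 𝒢. It is monoidal under reversed composition. By Lemma 10(b), evaluation at 1 is an equivalence ℛ → 𝒢.

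Both B ↦ −∗B and B ↦ −⊗B are monoidal functors 𝒢 → ℛ, for the respective products. Both are inverse to evaluation at 1. So id_𝒢 admits a monoidal structure.

Two such structures differ by a natural automorphism of A∗B that is the identity for A = 1. It is trivial by density and Lemma 10(b). Since 𝒢 is an ordinary category, there are no higher choices.

(b) By Lemma 10(a), the given equivalences are natural for maps between globes. All the objects involved are gaunt, so no higher coherence is needed.

Taking colimits gives equivalences A⊗[1] ≃ A∗[1] for all A ∈ Θ, compatible with ends and projections. These are natural, again by Lemma 10(a). By density, −⊗[1] ≃ −∗[1].

Iterating gives −⊗[1]^{⊗k} ≃ −∗[1]^{∗k}. Evaluating at 1 identifies the two k-th powers of [1]. So (a) applies. ∎

## 7. Proofs of Theorems A and B

### Proof of Theorem A

Let ⊗ be a biclosed structure on 𝒦ₘ. By Lemma 9, level 1 is defined and Proposition 8 applies to F₁. Its interval X = X₁ is the long hom of [1]⊗[1]. So X is a point or an arrow, and F₁(K) ≃ K×X compatibly with ends and projections.

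The three standard products realise the three possibilities for (X,p₀,p₁). They therefore lie in distinct components. It remains to show that ⊗ has a contractible space of paths to the standard product with the same X.

Suppose X is an arrow. Lemma 9(b) determines Cⱼ⊗[1] for j ≤ 2, together with its ends and projection. It gives the same answer for the Gray product with the same sign. So Lemma 11(b) applies.

Suppose X ≃ 1. By Lemma 2(b), the projection ΣK⊗ΣL → ΣK×ΣL is an equivalence over the four edges of [1]×[1]. Write T(K,L) → K×L for its effect on long homs.

The functor T preserves colimits in each variable. It clearly preserves the empty colimit. For weakly contractible colimits use (F2): a chain of objects involves at most one hom that depends on the chosen variable, so the pointwise colimit is Segal.

We know that T(K,1) ≃ K. The reverse of ⊗ also has X ≃ 1, so T(1,L) ≃ L. By Lemma 2(b) applied to T(K,−), the map T(K,[1]) → K×[1] is an equivalence over both objects of [1]. By Lemma 7 it is an equivalence.

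Thus A⊗B → A×B is an equivalence for all globes A and B, and hence for all A and B. So Lemma 11(a) applies. ∎

### Proof of Theorem B

Suppose [1]^{⊗k} has dimension k for all k. Recall that (∞,k)-categories are closed under colimits and retracts in Cat_ω.

We show by induction that every level is defined and that every Xⱼ is an arrow. Let j ≥ 1, and suppose X₀,…,Xⱼ₋₁ are arrows. Then level j is defined.

The retractions of Lemma 9(b) show that ΣⁱXᵢ is a retract of Cᵢ⊗[1] for i ≤ j. For i < j we have ΣⁱXᵢ ≃ Cᵢ₊₁. Hence Cⱼ is a retract of [1]^{⊗j}, and ΣʲXⱼ is a retract of [1]^{⊗(j+1)}. It follows that Xⱼ is an (∞,1)-category.

The restriction of τ₁Fⱼ to Cat₁ is therefore a cylinder with interval Xⱼ. It inherits the connections of Fⱼ. By Proposition 8, Xⱼ is a point or an arrow.

Suppose it is a point. By (2) and descending induction on i, the object Fᵢ(Cⱼ₋ᵢ) has dimension at most j−i. In particular, Cⱼ⊗[1] has dimension at most j. Since Cⱼ generates Catⱼ under colimits, [1]^{⊗j}⊗[1] also has dimension at most j. This contradicts the hypothesis, and the induction is complete.

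We have attached to ⊗ a sequence of signs (ε₁,ε₂,…). The sign εⱼ records the direction of the top cell of Cⱼ ⊙ⱼ [1] ≃ Cⱼ₊₁. Conjugation by the duality for J ⊂ {2,3,…} changes εⱼ exactly when j+1 ∈ J. The structures ⊠^J satisfy the dimension hypothesis, so they realise each sign sequence exactly once.

After conjugating, we may assume that ⊗ and ⊠ have the same signs. Then Fᵢ(C₀) = Xᵢ agrees for the two products, for all i. By Lemma 9(b) and induction on j, so does Fᵢ(Cⱼ), with its ends and projection, for all i and j. Take i = 0 and apply Lemma 11(b). ∎

## 8. Proof of Theorem C

**Claim.** Let k < n ≤ ω, and let F: Catₙ → Catₖ preserve colimits and admit a natural map to τₖ. Then F inverts the degeneracies Cⱼ₊₁ → Cⱼ for k ≤ j < n.

We use induction on k.

Let k = 0, and fix a point e ∈ F(Cⱼ). For K ∈ Cat₁, let G(K) be the fibre of F(ΣʲK) → F(Cⱼ) over e. Colimits of spaces are universal, so G preserves colimits as a functor to spaces under G(∅).

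Apply Lemma 4 to Eilenberg–Mac Lane spaces. It shows that G([1]) → G(1) = 1 is an isomorphism on cohomology relative to G(∅). So G([1]) is acyclic. By Lemma 5(b), applied to G([•]), it is contractible. This proves the case k = 0.

Let k > 0. By Lemma 2(b), both fibres of F(ΣK) → [1] are F(1). Let M_{x,y}(K) be the hom from x in the first fibre to y in the second. By (F2), as in the proof of Theorem A, the functor M_{x,y}: Catₙ₋₁ → Catₖ₋₁ preserves colimits. (Here ω−1 = ω.) It maps to τₖ₋₁, because τₖΣ ≃ Στₖ₋₁.

By induction, every M_{x,y} inverts Cⱼ → Cⱼ₋₁. So F inverts Cⱼ₊₁ → Cⱼ, and the claim is proved.

Now Catₖ is the localisation of Catₙ at these degeneracies. Apply the claim to τₖ(−⊗B) and τₖ(A⊗−), which map to τₖ by Lemma 1. It follows that τₖ is compatible with ⊗, so ⊗ descends [HA, Proposition 2.2.1.9]. The induced product preserves colimits in each variable, and is therefore biclosed. ∎

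## 9. The strict case

The following elementary construction answers the question of [BG] as literally posed. It works by omitting the naturality axioms D5–D6.

**Proposition 12.** The ordinary category 2-Cat has a proper class of pairwise non-isomorphic biclosed monoidal structures.

*Proof.* Fix a set S. Define A⊗_S B by generators and relations, so that a 2-functor from it to D consists of:

- 2-functors L_b: A → D and M_a: B → D, with L_b(a) = M_a(b);
- for each s ∈ S, 2-cells σˢ_{f,g}: L_{b′}(f)M_a(g) ⇒ M_{a′}(g)L_b(f), compatible with composition and identities in f and in g (axioms D1–D4).

Define a 2-category [B,D]_S as follows. Its objects are 2-functors. A 1-cell is a family of components θ_b with an S-indexed collection of oplax naturality constraints. Each of these satisfies the unit and composition axioms, but need not be natural in 2-cells. A 2-cell is an arbitrary family θ_b ⇒ θ′_b. Composition is by pasting.

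The data listed above are exactly a 2-functor A → [B,D]_S. Using lax constraints gives the other closure. The unit is 1.

A 2-functor out of either bracketing of a triple product consists of 2-functors in each variable separately, together with families σˢ satisfying D1–D4 for each pair of variables and each object of the third. This gives the associator. The pentagon and triangle identities hold on generators.

Finally, [1]⊗_S[1] has exactly |S| non-identity 2-cells. ∎
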